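\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Exp}{\operatorname{Exp}(1)}
\newcommand{\Ge}{\operatorname{Ge}}
\newcommand{\dK}{d_{\mathrm{K}}}
\newcommand{\dW}{d_{\mathrm{W}}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}

\title{Sharp rates for exponential approximation\\ and the theorem of Yaglom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact order of the error in Yaglom's theorem for every critical Galton--Watson process, with no moment assumption beyond the mean. If $q_n$ is the probability of survival to time $n$, the order is $|q_{2n}/q_n-1/2|+q_n$ in both the Wasserstein and the Kolmogorov metric. For aperiodic offspring laws the same is true of geometric approximation in total variation, unless that approximation is exact. Under a third moment and the classical scaling, all three errors equal $|\gamma|\,n^{-1}\log n+o(n^{-1}\log n)$ with an explicit $\gamma$, and we prove a Berry--Esseen bound with an absolute constant. We also obtain the optimal constants in the equilibrium coupling bounds of Pek\"oz and R\"ollin for the distance to the exponential law.
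\end{abstract}

\section{Introduction}

A positive random variable is nearly exponential when it is close in law to its equilibrium transform. Pek\"oz and R\"ollin (2011a) turned this observation into error bounds by Stein's method. They applied the bounds to the theorem of Yaglom (1947), according to which the $n$th generation of a critical Galton--Watson process, conditioned to be nonempty and suitably scaled, has an exponential limit. Assuming a finite third moment, they obtained the Wasserstein rate $O(\log n/n)$. This leaves three questions: whether that rate is the true one, whether it holds in stronger metrics, and what replaces it when the third moment is infinite.

Several partial answers are known. Under a third moment, Nagaev and Mukhamedkhanova (1966) gave the Kolmogorov rate $O(\log^2n/n)$. Pek\"oz, R\"ollin and Ross (2013) gave the rate $O(\log n/n^{1/4})$ for geometric approximation in total variation, under an additional smoothness condition. Wasserstein bounds for nearly critical processes and for varying environments are due to Pek\"oz and R\"ollin (2011b) and Cardona-Tob\'on, Jaramillo and Palau (2023). The local limit theorem of Kesten, Ney and Spitzer (1966) was proved under a second moment by Nagaev and Vakhtel (2006), without a rate. The limit remains exponential for some offspring laws of infinite variance [Slack (1968)].

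In this article we answer the three questions with matching upper and lower bounds. For every critical offspring law, the error is governed by the two survival probabilities $q_n$ and $q_{2n}$ (Theorem~\ref{thmA}). Under a third moment, the error in each of the three metrics is
\[
\biggl|1-\frac{2\E(\xi-1)^3}{3\sigma^4}\biggr|\frac{\log n}{n}+o\biggl(\frac{\log n}{n}\biggr),
\]
where $\xi$ is the offspring variable and $\sigma^2$ its variance. Among laws of finite variance, the third moment is necessary for the rate $O(\log n/n)$ (Theorem~\ref{thmB}).

We keep the equilibrium transform, but we compute the difference between the conditioned law and its transform exactly, as a power series, and estimate its coefficients. The computation rests on the classical expansion of $1/(1-f_n)$, where $f_n$ is the generating function of the $n$th generation; see Kesten, Ney and Spitzer (1966) and Kersting (2020). Estimating this expansion in the $\ell^1$ norm of its coefficients is an idea found in Nagaev and Vakhtel (2006), who show that the remainder is $o(n)$; see also Sharipov, Tarasov and Wachtel (2026), Section~3. What we add is that the relevant norm is controlled by the value of the series at a single point, even when the variance is infinite.

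Section~\ref{sec2} contains two abstract theorems, the first of which gives the best constants in the bounds for $W$ in Theorem~2.1 of Pek\"oz and R\"ollin (2011a). Section~\ref{sec3} applies them to random sums and to branching processes. The abstract theorems are proved in Section~\ref{sec4}.

\section{Main results}\label{sec2}

For random variables $X$ and $Y$, the Kolmogorov and Wasserstein distances $\dK(X,Y)$ and $\dW(X,Y)$ are the supremum and the integral over $x$ of $|\Prob[X>x]-\Prob[Y>x]|$. The total variation distance is $\dTV(X,Y)=\sup_A|\Prob[X\in A]-\Prob[Y\in A]|$. Either argument may be a law. We write $\Ge(q)$ for the geometric law on $\{1,2,\dots\}$ with mean $1/q$.

\begin{definition}
Let $W\ge0$ have mean $1$. A random variable $W^e$ has the \emph{equilibrium distribution} of $W$ if it has density $\Prob[W>x]$ on $[0,\infty)$.
\end{definition}

\begin{theorem}\label{thm1}
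Let $W\ge0$ have mean $1$. For every coupling of $W$ with $W^e$ and every $\beta\ge0$,
\begin{align}
\dK(W,\Exp)&\le\beta+\Prob[|W-W^e|>\beta],\label{K}\\
\dW(W,\Exp)&\le2\,\E\bigl(1-e^{-|W-W^e|}\bigr).\label{W}
\end{align}
There is always a coupling for which the right side of \eqref{W} is at most three times the left side.
\end{theorem}

The corresponding bounds of Pek\"oz and R\"ollin (2011a) are $12\beta+2\Prob[|W-W^e|>\beta]$ and, for $W$ with a finite second moment, $2\E|W-W^e|$.

\begin{example}[The constants are optimal]
For $0<t<1$, let $W^e$ have density $1$ on $[0,t)$ and $(1-t)e^{t-x}$ on $[t,\infty)$, and put $W=\max(W^e,t)$. Then $\E W=1$, and $W^e$ has the equilibrium distribution of $W$. Both sides of \eqref{W} equal $2(t-1+e^{-t})$. The left side of \eqref{K} is at least $1-e^{-t}$, and the right side equals $t$ for every $\beta\in[0,t]$. Taking $\beta=0$ or $\beta=t$ and letting $t\to0$ shows that neither coefficient in \eqref{K} can be lowered.
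\end{example}

The second theorem concerns integer-valued variables and is stated through generating functions. For a power series $A(s)=\sum_{m\ge0}A_ms^m$, put $\|A\|=\sum|A_m|$ and $\|A\|_\infty=\sup|A_m|$. We use the following facts without comment:
\[
\|AB\|\le\|A\|\,\|B\|,\qquad \|AB\|_\infty\le\|A\|_\infty\|B\|,\qquad \|A(P)\|\le\|A\|,
\]
where $A(P)$ is the composition with a probability generating function $P$. If $A_m\ge0$ and $A(1)<\infty$, then $\|A(1)-A\|=2(A(1)-A(0))$. If $A_m$ decreases to $0$, then $\|(1-s)A\|=2A_0$. The generating function $\Gamma_q$ of $\Ge(q)$ satisfies
\begin{equation}\label{Gamma}
\frac1{1-\Gamma_q}=1+\frac{qs}{1-s}.
\end{equation}

\begin{theorem}\label{thm2}
Let $Y$ be a positive integer-valued random variable with mean $1/q$ and generating function $F$. Let $F^e=qs(1-F)/(1-s)$ be the generating function of its discrete equilibrium distribution. Then
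\[
\dTV(Y,\Ge(q))\le\|F-F^e\|.
\]
Moreover, whenever $F-F^e=A+(1-s)B$,
\[
\dK(Y,\Ge(q))\le\|A\|+2\|B\|_\infty,\qquad q\,\dW(Y,\Ge(q))\le\|A\|+2q\|B\|.
\]
\end{theorem}

The total variation bound is contained in Theorem~2.1 of Pek\"oz, R\"ollin and Ross (2013). The other two bounds will let us treat lattice effects uniformly in the offspring law.

\section{Applications}\label{sec3}

\subsection{Random sums}

Let $X_1,X_2,\dots$ be i.i.d.\ and nonnegative with mean $1$, let $M\sim\Ge(p)$ be independent of them, and let $W=p\sum_{i\le M}X_i$. Replacing the last summand by its equilibrium transform produces $W^e$ [Pek\"oz and R\"ollin (2011a), proof of Theorem~3.1]. So for every coupling $(X_1,X_1^e)$ and every $t\ge0$, Theorem~\ref{thm1} gives
\[
\dK(W,\Exp)\le pt+\Prob[|X_1-X_1^e|>t],\qquad \dW(W,\Exp)\le2p\,\E|X_1-X_1^e|.
\]
The first bound replaces the constant $12$ in their Kolmogorov estimate for R\'enyi's theorem by $1$. Taking $X_i\equiv1$, we obtain for $d\in\{\dK,\dW\}$ that
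\begin{equation}\label{geo}
d(pM,\Exp)\le p.
\end{equation}
In the other direction, an exponential variable lies at distance at least $p/4$ from $p\mathbb Z$ with probability bounded away from zero. Hence there is an absolute $c>0$ such that, for every positive integer-valued $Y$ and $0<p\le1$,
\begin{equation}\label{lattice}
\dW(pY,\Exp)\ge cp,\qquad \dK(pY,\Exp)\ge1-e^{-p}\ge cp.
\end{equation}

\subsection{Critical Galton--Watson branching process}

Let $Z_0=1,Z_1,Z_2,\dots$ be a Galton--Watson process whose offspring variable $\xi$ has generating function $f$, with $\E\xi=1$ and $\Prob[\xi=1]<1$. Put $q_n=\Prob[Z_n>0]$, and let $Y_n$ have the law of $Z_n$ given $Z_n>0$. Then $\E Y_n=1/q_n$ and $q_n\to0$.

We call $\xi$ \emph{aperiodic} if its support has greatest common divisor $1$. We call it \emph{linear fractional} if $1/(1-f(s))-1/(1-s)$ is constant; in that case $Y_n$ is exactly geometric. Constants $c,C>0$ may change from line to line, and may depend on the law of $\xi$ unless they are called absolute. We write $u_n\asymp v_n$ if $cv_n\le u_n\le Cv_n$ for all large $n$.

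\begin{theorem}\label{thmA}
Let $d\in\{\dK,\dW\}$, and put
\[
\rho_n=\biggl|\frac{q_{2n}}{q_n}-\frac12\biggr|+q_n.
\]
\begin{enumerate}
\item[(i)] There are absolute constants $c,C$ such that, for every critical offspring law and every $n\ge1$,
\[
c\rho_n\le d(q_nY_n,\Exp)\le C\biggl(\rho_n+\frac{\log(1/q_n)}{n}\biggr).
\]
\item[(ii)] For every critical offspring law, $d(q_nY_n,\Exp)\asymp\rho_n$.
\item[(iii)] If $\xi$ is aperiodic and not linear fractional, then $\dTV(Y_n,\Ge(q_n))\asymp\rho_n$.
\end{enumerate}
\end{theorem}

Next we consider the classical scaling. When $\sigma^2=\operatorname{Var}\xi<\infty$, put
\[
b=\frac{\sigma^2}2,\qquad W_n=\frac{Y_n}{bn},\qquad p_n=\frac1{1+bn},\qquad \eps_n=\frac1{bnq_n}-1.
\]
Thus $\eps_n$ is the relative error in Kolmogorov's estimate $q_n\sim1/(bn)$. When $\E\xi^3<\infty$, also put
\[
\mu_3=\E(\xi-1)^3=f'''(1),\qquad \gamma=1-\frac{2\mu_3}{3\sigma^4}.
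\]

\begin{theorem}\label{thmB}
Assume $\sigma^2<\infty$. Let $\delta_n$ be $\dK(W_n,\Exp)$ or $\dW(W_n,\Exp)$ or, if $\xi$ is aperiodic and not linear fractional, $\dTV(Y_n,\Ge(p_n))$.
\begin{enumerate}
\item[(i)] We have $\delta_n\asymp|\eps_n|+1/n$.
\item[(ii)] If $\E\xi^3<\infty$, then
\[
\lim_{n\to\infty}\frac{n\delta_n}{\log n}=|\gamma|.
\]
Further, $\delta_n\asymp1/n$ if and only if $\gamma=0$ and $\E\xi^3\log(1+\xi)<\infty$.
\item[(iii)] If $\E\xi^3=\infty$, then $n\delta_n/\log n\to\infty$ and
\[
\delta_n\asymp\frac1n\sum_{k=1}^n\E\bigl[\xi^2\min(1,\xi/k)\bigr].
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{corBE}
There is an absolute constant $C$ such that, for every critical offspring law with a finite third moment, every $n\ge1$ and $d\in\{\dK,\dW\}$,
\[
d(W_n,\Exp)\le C\,\frac{\E|\xi-1|^3}{\sigma^4}\,\frac{\log(2+\sigma^2n)}{n}.
\]
\end{corollary}

\begin{remark}
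Poisson offspring gives $\gamma=1/3$, and binary splitting gives $\gamma=1$. The expansion $\eps_n=(\gamma+o(1))\log n/n$ is classical [Nagaev and Mukhamedkhanova (1966); see Khusanbaev (2026), Remark~2]. It already gives the Wasserstein lower bound in Theorem~\ref{thmB}(ii), because $\E W_n=1+\eps_n$.

When $\gamma\ne0$, no other scaling removes the logarithm from the Wasserstein rate. Indeed, $\rho_n\asymp\log n/n$ in that case. Also $\dW(Y_n/a,q_nY_n)=|\E Y_n/a-1|\le\dW(Y_n/a,\Exp)$ for every $a>0$, so that $\dW(Y_n/a,\Exp)\ge\frac12\dW(q_nY_n,\Exp)$.
\end{remark}

\begin{remark}
The last term in Theorem~\ref{thmA}(i) cannot simply be deleted. Take $n=1$, and let $Y_1$ equal $M$ with probability $\pi$ and $1$ otherwise, where $\pi(1-e^{-1/\pi})=1/2$. As $M\to\infty$ we have $\rho_1\to0$, while $q_1Y_1$ converges to a two-point law. We do not determine the best form of this term, nor numerical values for the absolute constants.
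\end{remark}

\subsubsection{Preliminary estimates}

Let $f_k$ be the $k$th iterate of $f$, and put $s_k=f_k(0)=1-q_k$. Define
\[
g=\frac{1-f}{1-s},\qquad H=\frac{1-g}{1-s}=\sum_{m\ge0}a_ms^m,\qquad \varphi=\frac1{1-f}-\frac1{1-s}=\frac Hg.
\]
Then $g$ is the generating function of a random variable $V$, and $a_m=\Prob[V>m]=\E(\xi-m-1)_+$ decreases to $0$. We have $g(0)>0$, $a_0>0$, $\sum a_m=\sigma^2/2$ and $\sum ma_m=\E\binom\xi3$; the last two may be infinite. The series
\[
T_n=\frac{1-f_n}{1-s}=\prod_{k<n}g(f_k)=\sum_{m\ge0}\Prob[Z_n>m]s^m
\]
is a probability generating function with $\|T_n\|_\infty=q_n$, and $\|1-f_n\|=2q_n$. Put
\[
\tau_k=1-g(s_k)=1-\frac{q_{k+1}}{q_k}=q_kH(s_k),\qquad y_k=\varphi(s_k)\tau_k=\varphi(s_k)-H(s_k).
\]
The $\tau_k$ are nonincreasing, and $\sum_{k<n}\tau_k\le\log(1/q_n)$.

If $\xi$ is aperiodic, then $g$ has no zero in the closed unit disc. Wiener's lemma states that a series of finite norm with no such zero has a reciprocal of finite norm. Hence
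\begin{equation}\label{wiener}
\sup_k\|1/g(f_k)\|\le\|1/g\|<\infty\qquad\text{if $\xi$ is aperiodic.}
\end{equation}

Telescoping gives $1/(1-f_n)=1/(1-s)+\sum_{k<n}\varphi(f_k)$. Therefore
\begin{equation}\label{Psi}
\Psi_n:=\sum_{k<n}\bigl(\varphi(f_k)-\varphi(s_k)\bigr)=\frac1{1-f_n}-\frac1{q_n}-\frac s{1-s}.
\end{equation}
The generating function of $Y_n$ is $F_n=1-(1-f_n)/q_n$, and $F_n^e=sT_n$. Multiplying \eqref{Psi} by $1-f_n$ yields the basic identity
\begin{equation}\label{basic}
F_n-F_n^e=(1-f_n)\Psi_n=\sum_{k<n}D_k,\qquad D_k:=(1-f_n)\bigl(\varphi(f_k)-\varphi(s_k)\bigr).
\end{equation}
Evaluating \eqref{Psi} at $s_n$ gives $q_n\Psi_n(s_n)=q_n/q_{2n}-2+q_n$. Consequently,
\begin{equation}\label{point}
\text{if }\rho_n\le\tfrac14,\text{ then}\quad q_{2n}\ge q_n/4\quad\text{and}\quad q_n\bigl(1+|\Psi_n(s_n)|\bigr)\le8\rho_n.
\end{equation}

The first lemma is a rescaled form of the lower bound in Kersting (2020), Lemma~1. We include a proof because the variance may be infinite here.

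\begin{lemma}\label{lemshape}
If $0\le s\le t<1$, then $\varphi(s)\le2\varphi(t)$.
\end{lemma}

\begin{proof}
Assume $s<t$, and write $t=s+(1-s)e^{-x}$ with $x>0$. A random variable with generating function $z\mapsto f(s+(1-s)z)$ is positive with probability $r=1-f(s)$, and its conditional mean on that event is $M=(1-s)/r\ge1$. Jensen's inequality gives $1-f(t)\le r(1-e^{-Mx})$. Hence
\[
(1-s)\varphi(t)\ge\frac M{1-e^{-Mx}}-\frac1{1-e^{-x}}
=\frac{M-1}2+\frac M2\coth\frac{Mx}2-\frac12\coth\frac x2\ge\frac{M-1}2,
\]
because $y\coth y$ increases on $(0,\infty)$. Finally, $M-1=(1-s)\varphi(s)$.
\end{proof}

For a given $n$, put $N=\lceil1/q_n\rceil$ and
\[
x_k=\sum_{m\le N}a_m\min(1,mq_k),\qquad 0\le k<n.
\]
Split $H=H_1+H_2$, where $H_1$ has coefficients $(a_m-a_N)_+$ and $H_2$ has coefficients $\min(a_m,a_N)$. The latter decrease to zero, so
\begin{equation}\label{H2}
\|(1-f_k)H_2(f_k)\|\le\|(1-s)H_2\|=2a_N.
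\end{equation}
The next lemma compares the norm in \eqref{basic} with the single value $\Psi_n(s_n)$.

\begin{lemma}\label{lemmain}
If $q_n\le1/2$, then
\begin{align}
\|D_k\|&\le10\,q_n\,\|1/g(f_k)\|\,(x_k+y_k),\qquad k<n,\label{up}\\
\frac1{40}\sum_{k<n}x_k&\le\Psi_n(s_n)+\sum_{k<n}y_k.\label{down}
\end{align}
\end{lemma}

\begin{proof}
We have
\[
g(f_k)D_k=(1-f_n)\bigl[H(f_k)-H(s_k)\bigr]-(1-f_n)\varphi(s_k)\bigl[g(f_k)-g(s_k)\bigr].
\]
The last term has norm at most $2q_ny_k$. In the first term, $H_1$ contributes at most
\[
2q_n\bigl(H_1(1)-H_1(s_k)\bigr)\le2q_nx_k.
\]
Since $1-f_n=(1-f_k)T_{n-k}(f_k)$, \eqref{H2} gives $\|(1-f_n)H_2(f_k)\|\le2a_N$. Also $2q_nH_2(s_k)\le2q_na_N/q_k\le2a_N$. As $q_k\ge1/N$, we have $x_k\ge a_NN/2\ge a_N/(2q_n)$. So $H_2$ contributes at most $8q_nx_k$, and \eqref{up} follows.

For \eqref{down}, use $f_k(s_n)=s_{n+k}$ and $\varphi\ge H$ on $[0,1)$ to obtain
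\[
\Psi_n(s_n)+\sum_{k<n}y_k\ge\sum_{k<n}\bigl(H(s_{n+k})-H(s_k)\bigr)\ge\sum_{k<n}\sum_{m\le N}a_m(s_{n+k}^m-s_k^m).
\]
By Jensen's inequality,
\[
q_{n+k}/q_k=1-\E s_n^{Y_k}\le1-s_n^{1/q_k}\le1-s_n^{1/q_n}\le3/4.
\]
Hence $s_k\le(1-q_k/4)s_{n+k}$. For $m\le N$ we have $s_{n+k}^m\ge s_n^N\ge1/8$, and so
\[
s_{n+k}^m-s_k^m\ge\tfrac18\bigl(1-e^{-mq_k/4}\bigr)\ge\tfrac1{40}\min(1,mq_k).\qedhere
\]
\end{proof}

When $\sigma^2<\infty$, put
\[
\Theta_n=\sum_{k<n}\bigl(\varphi(f_k)-b\bigr),\qquad \theta_n=\Theta_n(0)=\frac1{q_n}-1-bn.
\]
Then $\Psi_n=\Theta_n-\theta_n$ and $\eps_n=(1+\theta_n)/(bn)$.

\begin{lemma}\label{lemvar}
Assume $\sigma^2<\infty$.
\begin{enumerate}
\item[(a)] If $\E\xi^3=\infty$, then $-\theta_n\asymp\sum_{k=1}^n\E[\xi^2\min(1,\xi/k)]$ and $|\theta_n|/\log n\to\infty$.
\item[(b)] If $\E\xi^3<\infty$, then $\theta_n=b\gamma\log n+o(\log n)$. If also $\gamma=0$, then $\theta_n$ is bounded if and only if $\E\xi^3\log(1+\xi)<\infty$.
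\item[(c)] If $\xi$ is aperiodic, then $\|\Theta_n\|\le C(1+|\theta_n|)$. If also $\E\xi^3<\infty$, then $\|\Theta_n\|\le2|\theta_n|+o(\log n)$ and $\|\Theta_n/(1-s)\|\le Cn$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\varphi(s_k)\to b$, we have $q_k\sim1/(bk)$. We start from
\begin{equation}\label{first}
\varphi-b=-(b-H)+(1-s)H^2/g.
\end{equation}
Below, $O(\cdot)$ applied to a series bounds its constant term, using $g(s_k)\ge g(0)$. In the aperiodic case it also bounds the norm, by \eqref{wiener}.

Suppose $\E\xi^3=\infty$. By \eqref{first}, $\Theta_n=-\sum_{k<n}(b-H(f_k))+O(\log n)$. Here $\|b-H(f_k)\|=2(b-H(s_k))$, and
\[
b-H(s_k)=\sum_ma_m(1-s_k^m)\asymp\sum_ma_m\min(1,m/k)\asymp\E[\xi^2\min(1,\xi/k)].
\]
The last expression, multiplied by $k$, tends to infinity. This proves (a), and also (c) in this case.

Suppose $\E\xi^3<\infty$. The series $J=(b-H)/(1-s)$ has coefficients $J_m=\E\binom{(\xi-m-1)_+}2$, and $J(1)=\mu_3/6=b^2(1-\gamma)$. By \eqref{first},
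\[
\frac{\Theta_n}{1-s}=\sum_{k<n}T_k\cdot(H^2/g-J)(f_k),
\]
which has norm at most $Cn$ in the aperiodic case. Since $H^2-b^2g=(1-s)(b^2H-(b+H)J)$, we can rewrite \eqref{first} as
\[
\varphi-b=b^2\gamma(1-s)+(1-s)(J(1)-J)+(1-s)^2\,\frac{b^2H-(b+H)J}{g}.
\]
Substitute $f_k$ and sum over $k<n$. The last term contributes $O(\sum q_k^2)=O(1)$. Put $\omega_n=\sum_{k<n}q_k(J(1)-J(s_k))$, which is nonnegative and $o(\log n)$. We obtain
\[
\theta_n=b^2\gamma\sum_{k<n}q_k+\omega_n+O(1)
\]
and, in the aperiodic case,
\[
\|\Theta_n\|\le2b^2|\gamma|\sum_{k<n}q_k+4\omega_n+O(1).
\]
These give the expansion in (b) and, on considering $\gamma\ne0$ and $\gamma=0$ separately, the rest of (c). Finally, $\omega_n$ is bounded if and only if $\sum_mJ_m\sum_{k\ge1}k^{-1}\min(1,m/k)$ is finite. This is equivalent to $\sum_mJ_m\log(1+m)<\infty$, and hence to $\E\xi^3\log(1+\xi)<\infty$.
\end{proof}

The last lemma removes periodicity. Let $\ell$ be the greatest common divisor of the support of $\xi$. Let $\hat\xi=(\xi_1+\dots+\xi_\ell)/\ell$, where the $\xi_i$ are independent copies of $\xi$. Then $\hat\xi$ is critical and aperiodic, and has variance $\sigma^2/\ell$. Its third moment is finite exactly when that of $\xi$ is. Hats mark the quantities belonging to $\hat\xi$.

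\begin{lemma}\label{lemper}
For $d\in\{\dK,\dW\}$, replacing $\xi$ by $\hat\xi$ changes $\rho_n$ and $d(q_nY_n,\Exp)$ by $O(q_n)$. If $\sigma^2<\infty$, the same holds for $\eps_n$ and $d(W_n,\Exp)$.
\end{lemma}

\begin{proof}
From $\hat f(s^\ell)=f(s)^\ell$ we get $\hat f_n(s^\ell)=f_n(s)^\ell$. Thus $\hat q_n=1-(1-q_n)^\ell=\ell q_n(1+O(q_n))$, which proves the claims about $\rho_n$ and $\eps_n$.

Moreover, $\ell\hat Y_n$ is distributed as the sum of $K$ independent copies of $Y_n$, where $K$ is binomial $(\ell,q_n)$ conditioned to be positive. Since $\E(K-1)=O(q_n)$, we have $d(q_n\ell\hat Y_n,q_nY_n)=O(q_n)$. It remains to note that $\hat W_n=\ell\hat Y_n/(bn)$, and that rescaling a variable of bounded mean by $1+O(q_n)$ changes its distance to $\Exp$ by $O(q_n)$.
\end{proof}

\subsubsection{Proofs of the rates}

\begin{proof}[Proof of Theorem~\ref{thmA}]
\emph{Step 1: the lower bounds in (i) and (ii).}
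We have $1-F_n(s_n)=q_{2n}/q_n$ and $1-\Gamma_{q_n}(s_n)=1/(2-q_n)$. The function $j\mapsto s_n^j$ is monotone, takes values in $[0,1]$, and has increments of size at most $q_n$. Therefore
\begin{equation}\label{low}
\rho_n-\tfrac32q_n\le|F_n(s_n)-\Gamma_{q_n}(s_n)|\le\min\bigl\{\dK(Y_n,\Ge(q_n)),\,q_n\dW(Y_n,\Ge(q_n))\bigr\}.
\end{equation}
By \eqref{geo}, $\rho_n\le d(q_nY_n,\Exp)+\frac52q_n$. Now \eqref{lattice} gives the lower bound, with an absolute constant.

\emph{Step 2: the upper bound in (i).}
All constants in this step are absolute. Put $\Lambda=\log(1/q_n)$. Both distances are at most $2$, so we may assume $\rho_n\le1/4$ and $\Lambda/n\le1/100$. Then $n\ge100$.

By \eqref{point}, $\sum_{n\le j<2n}\varphi(s_j)\le1/q_{2n}\le4/q_n$. Lemma~\ref{lemshape} and the monotonicity of $H$ now give
\begin{equation}\label{unif}
\varphi(s_k)\le\frac8{nq_n}\quad(k\le n),\qquad H(s_n)\le\frac4{nq_n}.
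\end{equation}
In particular $q_n\sum_{k<n}y_k\le8\Lambda/n$.

The indices $k<n$ with $\tau_k>1/4$ form an initial segment $k<k_0$, where $k_0\le4\Lambda\le n/25$. For $k_0\le k<n$ we have $\|1-g(f_k)\|=2\tau_k\le1/2$, so $\|1/g(f_k)\|\le2$. Lemma~\ref{lemmain} and \eqref{point} yield
\begin{equation}\label{late}
\sum_{k_0\le k<n}\|D_k\|\le C(\rho_n+\Lambda/n).
\end{equation}

Now let $k<k_0$, and put $R_k=T_n/g(f_k)=T_k\,T_{n-k-1}(f_{k+1})$. Write $D_k=A^{(k)}+(1-s)B^{(k)}$, where
\[
A^{(k)}=(1-s)R_kH_2(f_k)-\varphi(s_k)(1-f_n),\qquad B^{(k)}=R_kH_1(f_k).
\]
Let $\mu=\E\min(V,N)=\sum_{m<N}a_m$. Since $s_n^N\ge1/8$, \eqref{unif} gives
\[
\mu\le8H(s_n)\le\frac{32}{nq_n}<\frac N2,\qquad a_N\le\frac\mu N\le\frac{32}n.
\]
By \eqref{H2} and \eqref{unif}, $\|A^{(k)}\|\le2a_N+16/n\le80/n$. Also $q_n\|B^{(k)}\|\le q_n\mu\le32/n$.

To bound $\|B^{(k)}\|_\infty$, write $B^{(k)}=T_k\,Q(f_k)$ with $Q=H_1\,T_{n-k-1}(f)$. All these series have nonnegative coefficients, and $T_k\sum_mf_k^m=1/(1-s)$. Hence $\|B^{(k)}\|_\infty\le\|Q\|_\infty$.

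Take independent variables $U,V,V'$, where $U$ has generating function $T_{n-k-1}(f)$ and $V'$ is a copy of $\min(V,N)$. The $m$th coefficient of $H_1$ is at most $\Prob[V'>m]$, so $Q_j\le\Prob[j-V'<U\le j]$. As $2\mu<N$, Markov's inequality gives $\Prob[V\le2\mu]\ge1/2$. The sum $U+V$ has generating function $T_{n-k}$, so its atoms are at most $q_{n-k}$. Thus
\[
\tfrac12Q_j\le\Prob[j-V'<U+V\le j+2\mu]\le3\mu q_{n-k}.
\]
By \eqref{unif}, $1/q_{n-k}\ge1/q_n-8k/(nq_n)\ge1/(2q_n)$. It follows that $\|B^{(k)}\|_\infty\le12\mu q_n\le384/n$.

There are at most $4\Lambda$ indices $k<k_0$. Apply Theorem~\ref{thm2} to \eqref{basic} with
\[
A=\sum_{k<k_0}A^{(k)}+\sum_{k_0\le k<n}D_k,\qquad B=\sum_{k<k_0}B^{(k)}.
\]
Together with \eqref{late} and \eqref{geo}, this proves (i).

\emph{Step 3: the upper bounds in (ii) and (iii).}
By Lemma~\ref{lemper} we may assume that $\xi$ is aperiodic. We may also assume that $\rho_n\le1/4$. In view of Theorem~\ref{thm2}, \eqref{geo} and \eqref{point}, it suffices to prove
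\begin{equation}\label{key}
\|F_n-F_n^e\|\le Cq_n\bigl(1+|\Psi_n(s_n)|\bigr).
\end{equation}

If $\E\xi^3<\infty$, Lemma~\ref{lemvar}(c) gives $\|\Psi_n\|\le C(1+|\theta_n|)$ and
\[
|\Psi_n(s_n)+\theta_n|=|\Theta_n(s_n)|\le Cnq_n\le C.
\]
So \eqref{key} follows from \eqref{basic}.

If $\E\xi^3=\infty$, let $k<n$ and $M=\lceil1/q_k\rceil$. Then $M\le\min(N,2/q_k)$, and
\[
H(s_k)\le\sum_{m\le M}a_m+\frac{a_M}{q_k}\le2\sum_{m\le M}a_m,\qquad x_k\ge\frac{q_k}2\sum_{m\le M}ma_m.
\]
Since $\sum_{j\le m}a_j=o(m)$ and $\sum ma_m=\infty$, we have
\[
\Bigl(\sum_{m\le M}a_m\Bigr)^2\le2\sum_{m\le M}a_m\sum_{j\le m}a_j=o\Bigl(\sum_{m\le M}ma_m\Bigr)\qquad\text{as }M\to\infty.
\]
Also $y_k\le q_kH(s_k)^2/g(0)$. Hence $y_k\le x_k/80$ whenever $k_1\le k<n$, where $k_1$ does not depend on $n$. It follows that $\sum y_k\le C+\frac1{80}\sum x_k$. Then \eqref{down} gives $\sum(x_k+y_k)\le C(1+|\Psi_n(s_n)|)$, and \eqref{key} follows from \eqref{up} and \eqref{wiener}.

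\emph{Step 4: the lower bound in (iii).}
We prove the following claim, which will be used again. If $\xi$ is not linear fractional and $r_n\sim q_n$, then
\begin{equation}\label{tvlow}
\dTV(Y_n,\Ge(r_n))\ge cq_n\qquad\text{for all large }n.
\end{equation}
Suppose instead that the distance is $o(q_n)$ along a subsequence, and fix $s\in[0,1)$. Along the subsequence, $\Gamma_{r_n}(s)\to0$ and $F_n(s)-\Gamma_{r_n}(s)=o(q_n)$. By \eqref{Gamma} and \eqref{Psi},
\[
q_n\Psi_n(s)+\frac{(q_n-r_n)s}{1-s}=\frac1{1-F_n(s)}-\frac1{1-\Gamma_{r_n}(s)}=o(q_n).
\]
So $\Psi_n(s)\to0$ along the subsequence, for every $s\in[0,1)$. But
\[
\Psi_n(f(s))-\Psi_n(s)=\varphi(f_n(s))-\varphi(s),
\]
and $\varphi(f_n(s))\to\sum a_m\in(0,\infty]$. Thus $\varphi$ is constant, a contradiction. Combining \eqref{tvlow} with \eqref{low} and $\dK\le\dTV$ completes the proof.
\end{proof}

\begin{example}[Infinite variance]
Suppose $\Prob[\xi=m]\asymp m^{-3}$, so that $a_m\asymp1/m$. Step~3 and \eqref{point} show that $\rho_n\asymp\min\{1,q_n(1+\sum_{k<n}x_k)\}$. Here $\varphi(s_k)\asymp\log(1/q_k)$, so $q_n\asymp1/(n\log n)$. Also $x_k$ lies between constant multiples of $1+\log(q_k/q_n)$, so $\sum_{k<n}x_k\asymp n$. All three errors in Theorem~\ref{thmA} are therefore of exact order $1/\log n$.
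\end{example}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By \eqref{lattice} and \eqref{tvlow}, $\delta_n\ge c/n$ for large $n$. By Lemma~\ref{lemvar}(a) and (b), it suffices to prove (i) and, when $\E\xi^3<\infty$,
\begin{equation}\label{goal}
\delta_n=|\eps_n|+o(\log n/n).
\end{equation}
By Lemma~\ref{lemper} we may assume that $\xi$ is aperiodic.

Write $p=p_n$ and $\Gamma=\Gamma_p$. Let $\delta_n'$ be whichever of $\dK(Y_n,\Ge(p))$, $p\,\dW(Y_n,\Ge(p))$ and $\dTV(Y_n,\Ge(p))$ corresponds to $\delta_n$. By \eqref{geo}, $\delta_n=\delta_n'+O(1/n)$. Also $p|\theta_n|=|\eps_n|+O(1/n)$. From
\[
\frac1{q_n(1-F_n)}=\frac1{p(1-\Gamma)}+\Theta_n,\qquad \frac p{q_n}=1+p\theta_n,
\]
we obtain
\begin{equation}\label{compare}
\Gamma-F_n=p(1-\Gamma)\bigl[\theta_n-(1-F_n)\Theta_n\bigr].
\end{equation}
This is the comparison with a linear fractional process used by Nagaev and Vakhtel (2006).

\emph{Upper bound in (i).} We have $\|1-\Gamma\|=2$ and $\|(1-\Gamma)/(1-s)\|=1/p$. So in all three cases, \eqref{compare} and Lemma~\ref{lemvar}(c) give
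\[
\delta_n'\le p(|\theta_n|+2\|\Theta_n\|)\le C(1+|\theta_n|)/n.
\]

\emph{Lower bound in (i).} In the Wasserstein case, $\delta_n\ge|\E W_n-1|=|\eps_n|$. In the other two cases, fix $t>0$ and evaluate \eqref{compare} at $s=1-tq_n$. Then $1-F_n(s)\le t$ and $1-\Gamma(s)\to t/(1+t)$, so
\begin{equation}\label{test}
\delta_n'\ge|\Gamma(s)-F_n(s)|\ge p\,(1-\Gamma(s))\bigl(|\theta_n|-t|\Theta_n(s)|\bigr).
\end{equation}
By Lemma~\ref{lemvar}(c), $t|\Theta_n(s)|\le(1+|\theta_n|)/2$ if $t$ is small enough. Together with $\delta_n\ge c/n$, this proves (i).

\emph{Proof of \eqref{goal}.} Assume $\E\xi^3<\infty$, so that $\|\Theta_n/(1-s)\|\le Cn$. For each fixed $t$, the term $\Theta_n(s)$ in \eqref{test} is then bounded in $n$. Letting $n\to\infty$ and then $t\to\infty$ gives the lower bound in \eqref{goal} for $\dK$ and $\dTV$. For $\dW$ it was shown above.

For the Wasserstein upper bound, divide \eqref{compare} by $1-s$ and take norms. This gives $\delta_n'\le p|\theta_n|+Cp^2n$, as required.

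For the other two upper bounds, note that $\|(1-s)\Gamma\|=2p$, so $\|\Gamma\Theta_n\|=O(1)$. Hence also
\[
\|F_n\Theta_n\|\le\|\Gamma\Theta_n\|+\|F_n-\Gamma\|\,\|\Theta_n\|=O(1)+O(\log^2n/n)=O(1).
\]
Therefore $\Gamma-F_n=p[(\theta_n-\Theta_n)-\theta_n\Gamma]+O(1/n)$ in norm. Since $\|\theta_n-\Theta_n\|+|\theta_n|=\|\Theta_n\|$, Lemma~\ref{lemvar}(c) yields
\[
\dK(Y_n,\Ge(p))\le\dTV(Y_n,\Ge(p))\le\tfrac p2\|\Theta_n\|+O(1/n)\le p|\theta_n|+o(\log n/n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corBE}]
Put $L=\E|\xi-1|^3/\sigma^4$ and $\eta=L\log(2+\sigma^2n)/n$. Since $\xi$ is integer valued, $L\sigma^2\ge1$. Since $\E|\xi-1|\le2$, the Cauchy--Schwarz inequality gives $L\ge1/2$. Letting $t\to1$ in Lemma~\ref{lemshape} gives $\varphi\le2b$ on $[0,1)$. Hence $1/q_m\le1+\sigma^2m$ and $y_k\le2b\tau_k\le4Lb\tau_k$.

Given $V$, let $X$ be binomial $(V,q_k)$. Then $\Prob[X>0]=\tau_k$, $\E X=bq_k$ and $\E X^2=bq_k+\mu_3q_k^2/3$. The inequality $\Prob[X>0]\ge(\E X)^2/\E X^2$ rearranges to
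\[
b-H(s_k)\le\frac{\mu_3}{3b}\,\tau_k\le\frac43Lb\,\tau_k.
\]
Since $\varphi(s_k)-b=y_k-(b-H(s_k))$ is a difference of nonnegative terms, $|\varphi(s_k)-b|\le4Lb\tau_k$. Summing over $k<m$, we get for $m\le2n$ that
\[
|1/q_m-bm|\le1+4Lb\log(1+\sigma^2m)\le11\eta bn.
\]
In particular $|\eps_n|\le11\eta$.

If $\eta>1/22$, the claim follows from $\dK\le1$ and $\dW(W_n,\Exp)\le2+|\eps_n|$. Otherwise the last display, with $m=n$ and $m=2n$, gives $\rho_n\le C\eta$ with $C$ absolute; here we use $q_n\le2/(bn)\le6\eta$. Also $\log(1/q_n)/n\le2\eta$. Now apply Theorem~\ref{thmA}(i) and rescale, using $W_n=(1+\eps_n)q_nY_n$.
\end{proof}

\section{Proofs of main results}\label{sec4}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $S(x)=\Prob[W>x]$, which is the density of $W^e$. For $a,x\ge0$, put $u_a(x)=e^{x-a}\I[x\le a]$. This is the derivative of the solution to the Stein equation used by Pek\"oz and R\"ollin (2011a). Since $\E u_a(W^e)=\E\int_0^Wu_a(x)\,dx$, we have their identity
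\begin{equation}\label{stein}
S(a)-e^{-a}=\E\{u_a(W^e)-u_a(W)\}.
\end{equation}

\emph{The Wasserstein bounds.}
A direct computation gives $\int_0^\infty|u_a(x)-u_a(y)|\,da=2(1-e^{-|x-y|})$. Integrating the absolute value of \eqref{stein} over $a$ proves \eqref{W}.

For the converse, let $\zeta\sim\Exp$. Couple $W$ with $\zeta$ so that $\E|W-\zeta|=\dW(W,\zeta)$. Couple $\zeta$ maximally with $W^e$, so that
\[
\Prob[\zeta\ne W^e]=\frac12\int_0^\infty|S(x)-e^{-x}|\,dx=\frac12\dW(W,\zeta).
\]
Then $\E(1-e^{-|W-W^e|})\le\E|W-\zeta|+\Prob[\zeta\ne W^e]=\frac32\dW(W,\zeta)$.

\emph{The Kolmogorov bound.}
Write $u=u_a$, $E=\{|W-W^e|>\beta\}$ and $\pi=\Prob[E]$.

First suppose $S(a)\le e^{-a}$. Put $v(x)=u((x+\beta)\wedge a)\I[x\le a+\beta]$. Then $v\ge u$ and $u(W)\le v(W^e)+\I_E$. Using $S\le1$ on $[0,a]$ and $S\le e^{-a}$ beyond $a$, we get from \eqref{stein} that
\[
e^{-a}-S(a)\le\int_0^a(v-u)\,dx+\beta e^{-a}+\pi
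=\beta-\int_0^\beta u(x\wedge a)\,dx+\beta e^{-a}+\pi\le\beta+\pi.
\]

It remains to bound $\kappa=\sup_a(S(a)-e^{-a})$. We will use
\begin{equation}\label{pade}
e^{-x}\ge\frac{2-x}{2+x},\qquad x\ge0,
\end{equation}
which is equivalent to $\tanh(x/2)\le x/2$.

If $a\le\beta$, then $S(a)-e^{-a}\le1-e^{-\beta}\le\beta$.

If $a=\beta+t$ with $0\le t\le\beta$, then $S(a)\le\Prob[W^e>t]+\pi\le1-tS(a)+\pi$. Since $x+e^{-x-t}$ increases in $x\ge0$, \eqref{pade} gives
\[
S(a)-\pi\le\frac1{1+t}\le t+e^{-2t}\le\beta+e^{-a}.
\]

If $a\ge2\beta$, put $w(x)=u((x-\beta)_+)\I[x\le a-\beta]$. Then $0\le w\le\min(u,e^{-2\beta})$ and $u(W)\ge w(W^e)-e^{-2\beta}\I_E$. We use $S\le1$ on $[0,a-\beta]$ and $S\le e^{\beta-a}+\kappa$ on $[a-\beta,a]$. By \eqref{stein},
\begin{align*}
S(a)-e^{-a}
&\le\int_0^{a-\beta}(u-w)\,dx+(1-e^{-\beta})(e^{\beta-a}+\kappa)+e^{-2\beta}\pi\\
&=e^{-\beta}-e^{-2\beta}+e^{-a}(e^\beta-1-\beta)+(1-e^{-\beta})\kappa+e^{-2\beta}\pi\\
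&\le e^{-\beta}\bigl(2-(2+\beta)e^{-\beta}\bigr)+(1-e^{-\beta})\kappa+e^{-\beta}\pi\\
&\le e^{-\beta}(\beta+\pi)+(1-e^{-\beta})\kappa,
\end{align*}
where the third line uses $e^{-a}\le e^{-2\beta}$ and the last uses \eqref{pade}.

Taking the supremum over all three ranges of $a$, we find
\[
\kappa\le\max\bigl\{\beta+\pi,\;e^{-\beta}(\beta+\pi)+(1-e^{-\beta})\kappa\bigr\}.
\]
Either alternative gives $\kappa\le\beta+\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By \eqref{Gamma}, $(F-\Gamma_q)/(1-\Gamma_q)=1-(1-F)(1+qs/(1-s))=F-F^e$. Thus
\[
F-\Gamma_q=(1-\Gamma_q)(F-F^e).
\]
Since $\dTV(Y,\Ge(q))=\frac12\|F-\Gamma_q\|$ and $\|1-\Gamma_q\|=2$, the first bound follows. The differences of the two distribution functions are the coefficients of
\[
\frac{F-\Gamma_q}{1-s}=\frac{1-\Gamma_q}{1-s}\,A+(1-\Gamma_q)B.
\]
The series $(1-\Gamma_q)/(1-s)$ has coefficients $(1-q)^m$, whose maximum is $1$ and whose sum is $1/q$. Taking the norms $\|\cdot\|_\infty$ and $\|\cdot\|$ gives the remaining two bounds.
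\end{proof}

\section*{References}
\begingroup
\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Cardona-Tob\'on, N., Jaramillo, A. and Palau, S. (2023). Rates on Yaglom's limit for Galton--Watson processes in a varying environment. arXiv:2305.11801.

Kersting, G. (2020). A unifying approach to branching processes in a varying environment. \emph{J. Appl. Probab.} \textbf{57} 196--220.

Kesten, H., Ney, P. and Spitzer, F. (1966). The Galton--Watson process with mean one and finite variance. \emph{Theory Probab. Appl.} \textbf{11} 513--540.

Khusanbaev, Ya. M. (2026). Asymptotic behavior of critical Galton--Watson branching processes with possibly infinite variance. arXiv:2612.04980.

Nagaev, S. V. and Mukhamedkhanova, R. (1966). Some limit theorems of the theory of branching random processes (in Russian). In \emph{Limit Theorems and Statistical Inference}. Fan, Tashkent.

Nagaev, S. V. and Vakhtel, V. I. (2006). On the local limit theorem for a critical Galton--Watson process. \emph{Theory Probab. Appl.} \textbf{50} 400--419.

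Pek\"oz, E. A. and R\"ollin, A. (2011a). New rates for exponential approximation and the theorems of R\'enyi and Yaglom. \emph{Ann. Probab.} \textbf{39} 587--608.

Pek\"oz, E. A. and R\"ollin, A. (2011b). Exponential approximation for the nearly critical Galton--Watson process and occupation times of Markov chains. \emph{Electron. J. Probab.} \textbf{16}. arXiv:1008.3947.

Pek\"oz, E. A., R\"ollin, A. and Ross, N. (2013). Total variation error bounds for geometric approximation. \emph{Bernoulli} \textbf{19} 610--632.

Sharipov, S., Tarasov, A. and Wachtel, V. (2026). Local limit theorem for branching processes with immigration. arXiv:2611.19363.

Slack, R. S. (1968). A branching process with mean one and possibly infinite variance. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{9} 139--145.

Yaglom, A. M. (1947). Certain limit theorems of the theory of branching random processes. \emph{Dokl. Akad. Nauk SSSR} \textbf{56} 795--798.

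\endgroup
\end{document}
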